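\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\tor}{\mathfrak t}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\vv}{\mathrm v}
\newcommand{\ww}{\mathrm w}
\newcommand{\PP}{\mathrm P}
\newcommand{\eps}{\epsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Autred}{\mathrm{Aut}_{\rm red}(X)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Convexity of the weighted Mabuchi functional]{Twisted $\eps$-geodesics and the convexity of the weighted Mabuchi functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

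\begin{abstract}
We give a short proof of Lahdili's theorem that the weighted Mabuchi energy is convex along weak geodesics, which includes the theorem of Berman--Berndtsson. After a suitable change of the volume form in Chen's $\eps$-geodesic equation, integration by parts shows that the energy is convex up to $O(\eps)$ along the smooth solutions. No Bergman kernel, positivity theorem for families or truncation of the entropy is needed. The same inequality gives the uniqueness of weighted extremal metrics without a bifurcation argument.
\end{abstract}

\maketitle

\section{Introduction}

Weighted extremal metrics were introduced by Lahdili \cite{La1}. The data are a compact connected K\"ahler manifold $X$ of dimension $n$, a K\"ahler class $\alpha$, a compact torus $\T$ in the reduced automorphism group $\Autred$, and two weights
\[
\vv\in C^\infty(\PP,\R_{>0}),\qquad \ww\in C^\infty(\PP,\R).
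\]
Here $\PP\subset\tor^*$ is the image of a momentum map $m_\omega$ of a fixed $\T$-invariant K\"ahler form $\omega\in\alpha$. Let $\K$ be the set of smooth $\T$-invariant functions $\phi$ with $\omega_\phi:=\omega+dd^c\phi>0$. The momentum map $m_\phi:=m_\omega+d^c\phi$ of $\omega_\phi$ again has image $\PP$. In a basis $(\xi_i)$ of $\tor$, the weighted scalar curvature is
\[
\Scal_\vv(\phi):=\vv(m_\phi)\Scal(\omega_\phi)+2\Delta_\phi\big(\vv(m_\phi)\big)+\sum_{i,j}\vv_{,ij}(m_\phi)(\xi_i,\xi_j)_\phi .
\]
Writing $\omega^{[k]}=\omega^k/k!$, the weighted Mabuchi energy $\M=\M_{\vv,\ww}$ is defined on $\K$ by
\[
d\M_\phi(f)=-\int_X f\big(\Scal_\vv(\phi)-c\,\ww(m_\phi)\big)\omega_\phi^{[n]},\qquad \M(0)=0.
\]
The value of the normalizing constant $c=c_{\vv,\ww}(\alpha)$ of \cite{La1} will play no role. Critical points of $\M$ are called $(\vv,\ww)$-cscK metrics. For $\ww>0$, the $(\vv,\ww)$-extremal metrics are the $(\vv,\ell_{\rm ext}\ww)$-cscK metrics, where $\ell_{\rm ext}$ is an affine function determined by the data. Statements for arbitrary $\ww$ therefore cover extremal metrics and the relative Mabuchi energy.

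Let $\hat X:=X\times[0,1]\times(\R/2\pi\mathbb Z)$, with holomorphic coordinate $t+is$ on the last two factors. A path $(\phi_t)_{t\in[0,1]}$ of $\T$-invariant functions defines $\Phi(x,t+is):=\phi_t(x)$ and $\Omega_\Phi:=\pi_X^*\omega+dd^c\Phi$. For a smooth path in $\K$ we have the Semmes--Donaldson identity
\begin{equation}\label{accel}
\Omega_\Phi^{[n+1]}=a\,\omega_{\phi_t}^{[n]}\wedge dt\wedge ds,\qquad a:=\ddot\phi_t-|d\dot\phi_t|^2_{\phi_t}.
\end{equation}
A path is a \emph{weak geodesic} if $\Phi$ is continuous, $\Omega_\Phi\ge0$, and $\Omega_\Phi^{n+1}=0$ in the sense of Bedford--Taylor. By Chen \cite{Ch} and B{\l}ocki \cite{Bl}, any two points of $\K$ are joined by a unique weak geodesic, and it satisfies
\begin{equation}\label{bounded}
\omega_{\phi_t}\le B_0\,\omega\quad\text{for some $B_0>0$ and all }t\in[0,1].
\end{equation}
We write $\K^{1,1}$ for the set of $\T$-invariant $\omega$-plurisubharmonic functions $\phi$ such that $\omega_\phi$ has bounded coefficients. We do not ask for a bounded real Hessian, so this set contains the space $\K^{1,1}(X,\omega)^\T$ of \cite{La2}.

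Our purpose is to give a simpler proof of the main theorem of \cite{La2}, which we state in a slightly stronger form.

\begin{thm}\label{main}
The Chen--Tian formula \eqref{CT} extends $\M$ to $\K^{1,1}$, and this is the largest extension which is lower semicontinuous for uniform convergence. The function $t\mapsto\M(\phi_t)$ is convex and continuous on $[0,1]$ for every weak geodesic satisfying \eqref{bounded}. In particular this holds for the weak geodesic joining any two points of $\K$.
\end{thm}

The method also yields the variational characterization of weighted cscK metrics obtained in \cite{La2}.

\begin{cor}\label{minimum}
If $(\phi_t)$ is the weak geodesic joining $\phi_0,\phi_1\in\K$, then
\[
\M(\phi_1)-\M(\phi_0)\ge-\int_X\dot\phi_0\big(\Scal_\vv(\phi_0)-c\,\ww(m_{\phi_0})\big)\omega_{\phi_0}^{[n]}.
\]
In particular, $(\vv,\ww)$-cscK metrics minimize $\M$.
\end{cor}

For $\vv=\ww=1$, convexity is due to Berman--Berndtsson \cite{BB}; see also their recent account \cite{BB2}. They work on the weak geodesic itself, truncate $\log\omega_{\phi_t}^n$, approximate it by local Bergman kernels, and apply Berndtsson's theorem on the plurisubharmonic variation of these kernels. This gives convexity in the sense of distributions, and a further argument gives continuity. Lahdili \cite{La2} carries this scheme over to the weighted case. Chen--Li--P\u aun \cite{CLP} replace the Bergman kernels by solutions of fibrewise Monge--Amp\`ere equations, and use a positivity theorem for relative adjoint classes.

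We go back to the argument used by Chen \cite{Ch} when $c_1(X)\le0$. Along a smooth solution of $a\,\omega_\phi^n=\eps\,\omega^n$, the troublesome term in the second derivative of $\M$ is the trace of $\Ric(\omega)$ with respect to the degenerating metric $\omega_\phi$. For large $A$, the Ricci form of the volume form $e^{-A\phi}\omega^n$ is at most $\frac A2\omega_\phi$, so its trace is bounded above. This suggests putting $e^{-A\phi}\omega^n$ on the right-hand side, but the resulting equation has the wrong monotonicity in $\phi$. We therefore freeze the exponent and solve
\begin{equation}\label{twisted}
\big(\ddot\phi_t-|d\dot\phi_t|^2_{\phi_t}\big)\,\omega_{\phi_t}^n=\eps\,e^{-A\psi_t}\,\omega^n,
\end{equation}
where $\psi$ is a fixed smooth approximation of the weak geodesic. One integration by parts absorbs the error caused by freezing, and we get $\frac{d^2}{dt^2}\M(\phi_t)\ge-C\eps$ (Proposition~\ref{key}). Theorem~\ref{main} follows by semicontinuity.

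Several ingredients come from earlier work. The volume form $e^{-A\phi}\omega^n$ is used in \cite{BB} as the level at which the entropy is truncated. The closest precedent for Proposition~\ref{key} is \cite[Section 5]{CLP}, where the truncated functional is shown to be almost convex along the usual $\eps$-geodesics, using their uniform Laplacian bound. L.~Li \cite{Li2} combines that result with semicontinuity. Treating non-smooth endpoints by approximating them with convergent entropy is an idea of Berman--Darvas--Lu \cite{BDL}. The new step is to put the exponential weight into the equation. The energy itself is then almost convex, every differentiation takes place on smooth K\"ahler metrics, and a $C^0$ estimate for the approximating paths is enough.

Besides the Chen--Tian formula on $\K$, the proof of Theorem~\ref{main} uses the solvability of the non-degenerate Dirichlet problem, the comparison principle, and the continuity of Monge--Amp\`ere products under uniform limits. It uses no result of \cite{BB,CLP,La2}.

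The positive terms in Proposition~\ref{key} also give the second theorem of \cite{La2}.

\begin{thm}\label{unique}
Let $G$ be the identity component of the centralizer of $\T$ in $\Autred$. If $\phi_0,\phi_1\in\K$ define $(\vv,\ww)$-cscK metrics, then $\sigma^*\omega_{\phi_1}=\omega_{\phi_0}$ for some $\sigma\in G$. In particular, $\T$-invariant $(\vv,\ww)$-extremal metrics in $\alpha$ are unique modulo $G$.
\end{thm}

The proofs of uniqueness in \cite{BB,CPZ,La2} perturb the functional in the manner of Bando--Mabuchi. We construct $\sigma$ directly from the solutions of \eqref{twisted}. This is close in spirit to the work of L.~Li in the unweighted case. In \cite{Li1} he argues through the regularity of the geodesic joining two minimizers, and in \cite{Li2} he derives a $W^{1,2}$ estimate for the volume forms of $\eps$-geodesics when the slope of the energy changes by $O(\eps)$.

\section{Extension of the weighted Mabuchi energy to $\K^{1,1}$}

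Our conventions are $d^cu=-du\circ J$, so that $dd^c=2i\partial\bar\partial$, and $\omega(\xi,\cdot)=-dm_\omega^\xi$, where $m^\xi:=\langle m,\xi\rangle$. For $\phi\in\K$ and $\xi\in\tor$ we then have
\begin{equation}\label{gradient}
\grad_\phi m_\phi^\xi=-J\xi,\qquad d^cu(\xi)=du(-J\xi)=(du,dm_\phi^\xi)_\phi .
\end{equation}
Put $\mu_\phi:=\vv(m_\phi)\omega_\phi^{[n]}$. Let $\theta$ be a closed $\T$-invariant $(1,1)$-form with a momentum map $m_\theta$, that is, $\theta(\xi,\cdot)=-dm_\theta^\xi$. Its weighted trace is
\[
\tr_\phi\theta:=\Lambda_\phi\theta+\big\langle (d\log\vv)(m_\phi),m_\theta\big\rangle,
\]
where $\Lambda_\phi$ is the usual trace with respect to $\omega_\phi$. We equip $\omega_\psi$, $dd^cu$ and $\Ric(\omega)$ with the momentum maps $m_\psi$, $d^cu$ and $\frac12\Delta_\omega m_\omega$.

The weighted Chen--Tian formula \cite[Theorem 5]{La1} states that on $\K$
\begin{equation}\label{CT}
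\M=\mathcal H_\vv-2\E_\vv^{\Ric(\omega)}+c\,\E_\ww,\qquad
\mathcal H_\vv(\phi):=\int_X\log\Big(\frac{\omega_\phi^n}{\omega^n}\Big)\mu_\phi,
\end{equation}
where $\E_\ww$ and $\E^\theta_\vv$ vanish at $0$ and have differentials
\[
(d\E_\ww)_\phi(f)=\int_Xf\,\ww(m_\phi)\omega_\phi^{[n]},\qquad
(d\E^\theta_\vv)_\phi(f)=\int_Xf\,(\tr_\phi\theta)\,\mu_\phi .
\]
Integrating along $r\mapsto r\phi$ gives
\begin{equation}\label{energies}
\begin{split}
\E_\ww(\phi)&=\int_0^1dr\int_X\phi\,\ww(m_{r\phi})\,\omega_{r\phi}^{[n]},\\
\E_\vv^\theta(\phi)&=\int_0^1dr\int_X\phi\Big(\vv(m_{r\phi})\,\theta\wedge\omega_{r\phi}^{[n-1]}+\big\langle d\vv(m_{r\phi}),m_\theta\big\rangle\,\omega_{r\phi}^{[n]}\Big).
\end{split}
\end{equation}
A function $\phi\in\K^{1,1}$ has bounded Laplacian, so it is of class $C^1$ and $m_\phi$ is continuous.

\begin{lem}\label{smoothing}
If $\phi\in\K^{1,1}$ and $\omega_\phi\le B_0\omega$, there are $\phi_j\in\K$ such that $\phi_j\to\phi$ in $C^1$, $\omega_{\phi_j}\le(B_0+1)\omega$, and $\omega_{\phi_j}\to\omega_\phi$ almost everywhere. In particular $m_\phi(X)\subset\PP$.
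\end{lem}

\begin{proof}
Take a finite partition of unity $(\zeta_k)$ subordinate to coordinate charts. Let $\phi_{k,j}$ be the mollification of $\phi$ at scale $1/j$ in the $k$-th chart, and set $u_j=\sum_k\zeta_k\phi_{k,j}$. Since $\phi_{k,j}\to\phi$ in $C^1$ and $\sum_k\zeta_k=1$, we have $u_j\to\phi$ in $C^1$ and
\[
\omega_{u_j}-\sum_k\zeta_k(\omega+dd^c\phi_{k,j})\longrightarrow0\quad\text{uniformly}.
\]
The form $\omega+dd^c\phi_{k,j}$ differs from the mollification of $\omega_\phi$ by a term tending uniformly to $0$. Hence $\omega_{u_j}\to\omega_\phi$ in $L^1$, and $-\eta_j\omega\le\omega_{u_j}\le(B_0+\eta_j)\omega$ for some positive $\eta_j\to0$. Averaging over $\T$ preserves these properties. Finally multiply by $1-2\eta_j$ and pass to a subsequence.
\end{proof}

Thus \eqref{CT} and \eqref{energies} make sense on $\K^{1,1}$, with wedge products taken almost everywhere and $0\log0=0$. This is the extension considered in \cite{La2}. By Lemma~\ref{smoothing}, these wedge products agree with those of Bedford--Taylor.

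\begin{lem}\label{lsc}
Let $\phi\in\K^{1,1}$.
\begin{enumerate}
\item[(i)] The sequence of Lemma~\ref{smoothing} satisfies $\M(\phi_j)\to\M(\phi)$.
\item[(ii)] If $\phi_j\in\K$ is any sequence converging uniformly to $\phi$, then $\M(\phi)\le\liminf\M(\phi_j)$.
\end{enumerate}
Consequently $\M$ is the largest extension to $\K^{1,1}$ which is lower semicontinuous for uniform convergence.
\end{lem}

\begin{proof}
Part (i) follows from dominated convergence.

For (ii), we first show that $m_{\phi_j}\to m_\phi$ uniformly. Let $\gamma_r$ be the flow of $-J\xi$. By \eqref{gradient}, $m^\xi_{\phi_j}$ is non-decreasing along this flow, and $m^\xi_{\phi_j}-m^\xi_\phi$ is the derivative of $\phi_j-\phi$ along it. So for $R>0$,
\[
m^\xi_{\phi_j}(x)\le\frac1R\int_0^Rm^\xi_{\phi_j}(\gamma_rx)\,dr\le\frac1R\int_0^Rm^\xi_\phi(\gamma_rx)\,dr+\frac2R\|\phi_j-\phi\|_\infty .
\]
Letting $j\to\infty$ and then $R\to0$ gives $\limsup_j\sup_X(m^\xi_{\phi_j}-m^\xi_\phi)\le0$. The same holds for $-\xi$, which proves the claim.

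By \cite{BT}, the positive currents $\omega_{r\phi_j}^k$ converge weakly to $\omega_{r\phi}^k$, and their masses are fixed. Their coefficients in \eqref{energies} are continuous and converge uniformly. Hence both energy terms converge, and likewise $\mu_{\phi_j}\to\mu_\phi$ weakly. Write $\mu_\phi=e^{\rho}\omega^{[n]}$, so that
\begin{equation}\label{entropy}
\mathcal H_\vv(\phi)=\int_X\rho\,\mu_\phi-\int_X\log\vv(m_\phi)\,\mu_\phi .
\end{equation}
The second integral passes to the limit. The first is the relative entropy
\[
\sup_{h\in C^0(X)}\Big(\int_Xh\,\mu_\phi-\int_Xe^{h-1}\omega^{[n]}\Big),
\]
which is weakly lower semicontinuous in $\mu_\phi$. This proves (ii).

Given a uniformly convergent sequence in $\K^{1,1}$, we use (i) to replace its $j$-th term by an element of $\K$ which is $1/j$-close both in norm and in energy. Then (ii) gives lower semicontinuity on $\K^{1,1}$. Maximality follows from (i).
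\end{proof}

\section{Convexity along weak geodesics}

Along a smooth path $\phi=(\phi_t)$ in $\K$ we write
\[
f=\dot\phi,\qquad V=\grad_\phi f,\qquad Z=V^{1,0},\qquad a=\dot f-|df|^2,\qquad \mu=\mu_\phi=e^\rho\omega^{[n]}.
\]
Unless indicated otherwise, integrals are over $X$, and norms, traces and inner products refer to $\omega_\phi$. For a $\T$-invariant function $u$, put $Lu:=\tr(dd^cu)$. By \eqref{gradient}, $Lu=\dv_\mu(\grad_\phi u)$, so
\[
\int h\,Lu\,\mu=-\int(dh,du)\,\mu .
\]
We begin with the usual second variation formula, and include its proof.

\begin{lem}\label{variation}
Along every smooth path in $\K$,
\[
\frac{d^2}{dt^2}\M(\phi_t)=4\int|\bar\partial Z|^2\mu+\int a\big(L\rho-2\tr\Ric(\omega)\big)\mu+c\int a\,\ww(m_\phi)\omega_\phi^{[n]}.
\]
\end{lem}

\begin{proof}
We have $\partial_t\omega_\phi=dd^cf=\mathcal L_V\omega_\phi$ and $\partial_tm_\phi=d^cf=\mathcal L_Vm_\phi$. So for any smooth function $q$ on $\tor^*$ and any smooth family of functions $u$,
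\begin{equation}\label{transport}
\frac d{dt}\int u\,q(m_\phi)\omega_\phi^{[n]}=\int\big(\dot u-(du,df)\big)q(m_\phi)\omega_\phi^{[n]}.
\end{equation}
Taking $u=f$ and $q=\ww$ gives $\frac{d^2}{dt^2}\E_\ww=\int a\,\ww(m_\phi)\omega_\phi^{[n]}$.

Next extend $\vv$ smoothly to $\tor^*$. Apply \eqref{transport}, with $u=f$ and $q=\vv$, to the K\"ahler forms $\omega_\phi+\kappa\theta$ and their momentum maps $m_\phi+\kappa m_\theta$, and differentiate at $\kappa=0$. The $\kappa$-derivatives of the measure and of $|df|^2$ are $(\tr\theta)\mu$ and $-\theta(V,JV)$. Therefore, for $\theta$ independent of $t$,
\begin{equation}\label{theta}
\frac d{dt}\int f(\tr\theta)\,\mu=\int\big(a\tr\theta+\theta(V,JV)\big)\mu .
\end{equation}
This is the second derivative of $\E_\vv^\theta$.

By \eqref{transport}, the last integral in \eqref{entropy} is constant. Since $\dot\rho=\dv_\mu V=Lf$, we obtain $\frac d{dt}\mathcal H_\vv=\int fL\rho\,\mu$. To differentiate again, use \eqref{theta} with $\theta=dd^c\rho$ frozen at the given time, and add the contribution $\int fL\dot\rho\,\mu=\int(Lf)^2\mu$. In view of \eqref{CT}, it remains to prove the Bochner--Kodaira identity
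\begin{equation}\label{bochner}
\int\Big((Lf)^2+\big(dd^c\rho-2\Ric(\omega)\big)(V,JV)\Big)\mu=4\int|\bar\partial Z|^2\mu .
\end{equation}

In holomorphic coordinates, let $e^\gamma$ be the Lebesgue density of $\mu$. Then $dd^c\gamma=dd^c\rho-2\Ric(\omega)$. The field $JV$ preserves $\omega_\phi$ and $m_\phi$, hence $\mu$, so $\dv_\mu Z=\frac12Lf$. The integrand on the left of \eqref{bochner} is thus $4\big(|\dv_\mu Z|^2+\gamma_{j\bar k}Z^j\bar Z^k\big)$. Differentiating $\dv_\mu Z=\partial_jZ^j+\gamma_jZ^j$ gives
\[
\dv_\mu\big(\bar Z^k(\partial_{\bar k}Z^j)\partial_j\big)=\bar Z(\dv_\mu Z)-\gamma_{j\bar k}Z^j\bar Z^k+\partial_j\bar Z^k\,\partial_{\bar k}Z^j .
\]
The last term equals $|\bar\partial Z|^2$, because $Z$ is a gradient and so $\partial_{\bar k}Z^j$ is symmetric at the centre of normal coordinates. Integrating against $\mu$ proves \eqref{bochner}.
\end{proof}

From now on we fix $A\ge1$ such that $A\omega-2\Ric(\omega)\ge\omega$. The next estimate is the main step.

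\begin{prop}\label{key}
Let $B\ge1$ and $\delta:=1/(3A^2B)$. Let $(\psi_t)$ be a smooth path in $\K$ with $\omega_{\psi_t}\le B\omega$. Suppose that a smooth path $(\phi_t)$ in $\K$ solves \eqref{twisted} for some $\eps>0$ and satisfies $|\phi-\psi|\le\delta$. Then
\[
\frac{d^2}{dt^2}\M(\phi_t)\ge4\int|\bar\partial Z|^2\mu+\frac14\int a\big(|d\log a|^2+\Lambda_\phi\omega\big)\mu-C\eps,
\]
where $C$ depends on $\psi$ and the fixed data, but not on $\eps$ or $\phi$.
\end{prop}

\begin{proof}
Put $u:=A(\phi-\psi)$, so that $|u|\le1/(3AB)\le1/3$. Equation \eqref{twisted} gives
\begin{equation}\label{rho}
a\mu=\eps\,e^{-A\psi}\vv(m_\phi)\omega^{[n]},\qquad \rho=\log\eps-\log a+\log\vv(m_\phi)+u-A\phi .
\end{equation}
In particular $\int a\mu\le C\eps$, and the last term in Lemma~\ref{variation} is $O(\eps)$. We estimate the middle term in three parts. Since $m_\phi$ and $m_\psi$ take values in $\PP$, the traces $\tr$ and $\Lambda_\phi$ differ by a bounded function on each of $\omega$, $\omega_\phi$, $\omega_\psi$ and $\Ric(\omega)$.

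First, the choice of $A$ gives
\begin{equation}\label{one}
L(-A\phi)-2\tr\Ric(\omega)=\tr\big(A\omega-2\Ric(\omega)\big)-A\tr\omega_\phi\ge\Lambda_\phi\omega-C.
\end{equation}

Second, by \eqref{gradient} the gradient of $\log\vv(m_\phi)$ at $x$ is $-J\xi$, where $\xi=(d\log\vv)(m_\phi(x))$ lies in a bounded subset of $\tor$. So $|d\log\vv(m_\phi)|^2\le C\Lambda_\omega\omega_\phi$. As $\int(\Lambda_\omega\omega_\phi)\omega^{[n]}=n\int\omega^{[n]}$, it follows from \eqref{rho} that $\int a|d\log\vv(m_\phi)|^2\mu\le C\eps$. Hence
\begin{equation}\label{two}
\begin{split}
\int aL\big(\log\vv(m_\phi)-\log a\big)\mu&=\int a\Big(|d\log a|^2-\big(d\log a,d\log\vv(m_\phi)\big)\Big)\mu\\
&\ge\frac34\int a|d\log a|^2\mu-C\eps .
\end{split}
\end{equation}

Third, adding $0=\int\dv_\mu(a\,u\grad_\phi u)\,\mu$ to $\int aLu\,\mu=-\int(da,du)\mu$ gives
\[
\int aLu\,\mu=\int a\Big(|du|^2-(1-u)(d\log a,du)+uLu\Big)\mu .
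\]
The first two terms in the bracket add up to at least $-\frac14(1-u)^2|d\log a|^2\ge-\frac49|d\log a|^2$. Also $Lu=A(\tr\omega_\phi-\tr\omega_\psi)$, so $|Lu|\le AB\Lambda_\phi\omega+C$ and $|uLu|\le\frac13\Lambda_\phi\omega+C$. Thus
\begin{equation}\label{three}
\int aLu\,\mu\ge-\int a\Big(\frac49|d\log a|^2+\frac13\Lambda_\phi\omega\Big)\mu-C\eps .
\end{equation}

Integrate \eqref{one} against $a\mu$ and add \eqref{two} and \eqref{three}. The result follows from Lemma~\ref{variation}, since $\frac34-\frac49$ and $1-\frac13$ both exceed $\frac14$.
\end{proof}

To solve \eqref{twisted} we use two standard facts. They apply on the K\"ahler manifold with boundary $(\hat X,\pi_X^*\omega+dd^ct^2)$.
\begin{itemize}
\item \emph{Solvability} (\cite[Theorem 1.3]{Bl}; see also \cite{Bo}). Let $\nu$ be a smooth volume form on $\hat X$, and let $\Phi_0$ be smooth with $\Omega_{\Phi_0}>0$ and $\Omega_{\Phi_0}^{n+1}\ge\nu$. Then there is a unique smooth $\Phi$ with $\Omega_\Phi>0$, $\Omega_\Phi^{n+1}=\nu$, and $\Phi=\Phi_0$ on $\partial\hat X$.
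\item \emph{Comparison} (\cite{BT,Bl}). Let $\Phi,\Phi'$ be continuous with $\Omega_\Phi,\Omega_{\Phi'}\ge0$ and $\Omega_\Phi^{n+1}\ge\Omega_{\Phi'}^{n+1}$. If $\Phi\le\Phi'$ on $\partial\hat X$, then $\Phi\le\Phi'$ on $\hat X$.
\end{itemize}

\begin{lem}\label{dirichlet}
Let $\tilde\phi_0,\tilde\phi_1\in\K$, and let $h>0$ be smooth and $\T$-invariant on $X\times[0,1]$. There is a smooth path $(\tilde\phi_t)$ in $\K$ with these endpoints which solves $a\,\omega_{\tilde\phi}^n=h\,\omega^n$. If $h\le\lambda^{n+1}$ with $0<\lambda\le1$, then for every weak geodesic $(\phi_t)$,
\[
\|\tilde\phi-\phi\|_\infty\le\eta+\lambda\big(2\|\phi\|_\infty+1\big),\qquad\text{where }\eta:=\max_{i=0,1}\|\tilde\phi_i-\phi_i\|_\infty .
\]
\end{lem}

\begin{proof}
By \eqref{accel}, $(1-t)\tilde\phi_0+t\tilde\phi_1+Kt(t-1)$ is a subsolution for large $K$. The solution $\tilde\Phi$ is $\T$-invariant and independent of $s$ by uniqueness. Comparison gives $\tilde\Phi\le\Phi+\eta$. The function
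\[
\Phi':=(1-\lambda)\Phi+\lambda\,t(t-1)-\lambda\|\phi\|_\infty-\eta
\]
is at most $\tilde\Phi$ on the boundary, and $\Omega_{\Phi'}=(1-\lambda)\Omega_\Phi+\lambda(\pi_X^*\omega+2\,dt\wedge ds)$. So $\Omega_{\Phi'}^{[n+1]}\ge2\lambda^{n+1}\omega^{[n]}\wedge dt\wedge ds\ge\Omega_{\tilde\Phi}^{[n+1]}$, and comparison gives $\Phi'\le\tilde\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The statement about the extension is Lemma~\ref{lsc}. Let $(\phi_t)$ be a weak geodesic satisfying \eqref{bounded}. Put $B=B_0+1$ and let $\delta$ be as in Proposition~\ref{key}. By Lemma~\ref{smoothing} and the uniform continuity of $\Phi$, there are a finite smooth partition of unity $(\chi_i)$ on $[0,1]$ and potentials $\psi^i\in\K$ such that $\omega_{\psi^i}\le B\omega$ and $|\psi^i-\phi_t|\le\delta/2$ for $t\in\operatorname{supp}\chi_i$. Then $\psi_t:=\sum_i\chi_i(t)\psi^i$ is a smooth path in $\K$ with
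\begin{equation}\label{psi}
\omega_{\psi_t}\le B\omega,\qquad|\psi-\phi|\le\delta/2 .
\end{equation}

Approximate $\phi_0$ and $\phi_1$ by $\phi_0^j,\phi_1^j\in\K$ as in Lemma~\ref{smoothing}, and join these by the solution $(\phi^j_t)$ of \eqref{twisted} with $\eps=1/j$. By Lemma~\ref{dirichlet}, $\phi^j\to\phi$ uniformly. So Proposition~\ref{key} applies for large $j$ and gives
\[
\M(\phi^j_t)\le(1-t)\M(\phi_0^j)+t\M(\phi_1^j)+C/j .
\]
Using Lemma~\ref{lsc}(ii) on the left and Lemma~\ref{lsc}(i) on the right, we obtain
\[
\M(\phi_t)\le(1-t)\M(\phi_0)+t\M(\phi_1).
\]

We have not assumed that the endpoints are smooth. The restriction of $(\phi_t)$ to a subinterval, reparametrized affinely, is again a weak geodesic satisfying \eqref{bounded}. The inequality therefore holds on every subinterval, which means that $t\mapsto\M(\phi_t)$ is convex. It is lower semicontinuous by Lemma~\ref{lsc}, and a finite lower semicontinuous convex function on $[0,1]$ is continuous.
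\end{proof}

\section{Proof of Corollary~\ref{minimum}}\label{sec-cor}

Let $(\phi_t)$ be the weak geodesic joining $\phi_0,\phi_1\in\K$, and choose $\psi$ as in \eqref{psi}. Let $(\phi^\eps_t)$ be the solution of \eqref{twisted} with endpoints exactly $\phi_0$ and $\phi_1$. By Lemma~\ref{dirichlet}, $\phi^\eps\to\phi$ uniformly, so Proposition~\ref{key} applies for small $\eps$. Hence
\begin{equation}\label{slope}
\M(\phi_1)-\M(\phi_0)\ge d\M_{\phi_0}(\dot\phi^\eps_0)-C\eps .
\end{equation}
If $\phi_0$ is a critical point, this already shows that it is a minimum.

For the general inequality, and in the next section, we use the Laplacian estimate of Chen and B{\l}ocki (\cite{Ch,Bl,Bo}; see also \cite[Section 2]{CTW}). It states that if the boundary values are fixed in $\K$ and the right-hand side is $\eps$ times a fixed smooth volume form, then
\begin{equation}\label{laplacian}
0<\Omega_{\Phi^\eps}\le C(\pi_X^*\omega+dt\wedge ds)
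\end{equation}
with $C$ independent of small $\eps$. Thus $\Phi^\eps$ is bounded in $W^{2,p}(\hat X)$ for every finite $p$, and converges to $\Phi$ in $C^1(\hat X)$. Letting $\eps\to0$ in \eqref{slope} proves the corollary.\qed

\section{Uniqueness modulo automorphisms}

Suppose that $\phi_0$ and $\phi_1$ are critical points of $\M$. We work on the paths $\phi=\phi^\eps$ of Section~\ref{sec-cor}, and constants are independent of $\eps$. We write $\|\cdot\|_p$ for the $L^p$ norm on $X\times[0,1]$ defined by the fixed metric $\omega$ and $dt$. Differentials are taken along $X$.

The Lie algebra of $\Autred$ consists of the holomorphic vector fields annihilated by all holomorphic $1$-forms \cite{Fu}. The Lie algebra $\mathfrak g$ of $G$ is its $\T$-invariant part. We regard its elements as $(1,0)$-fields.

\begin{lem}\label{holomorphic}
There are smooth paths $W=(W^\eps_t)$ in $\mathfrak g$ such that $\|W\|_1\le C$ and $\|Z-W\|_1\to0$ as $\eps\to0$.
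\end{lem}

\begin{proof}
Put $b:=\eps/a=e^{A\psi}\omega_\phi^n/\omega^n$. The derivative of $\M(\phi_t)$ vanishes at $t=0$ and $t=1$. Integrating Proposition~\ref{key} over $[0,1]$ and using \eqref{rho}, we get
\begin{equation}\label{bounds}
\big\|\,b\,|\bar\partial Z|_\phi^2\big\|_1\le C\eps,\qquad\big\|\,|d\log b|_\phi^2+\Lambda_\phi\omega\big\|_1\le C.
\end{equation}
By \eqref{laplacian}, $\omega_\phi\le C\omega$ and $a+|V|_\phi^2=\ddot\phi\le C$. It follows that $\eps/C\le b\le C$, and the arithmetic-geometric mean inequality gives $b^{-1}\le C(\Lambda_\phi\omega)^n$. Using also $\omega\le(\Lambda_\phi\omega)\,\omega_\phi$, we obtain the pointwise bounds
\begin{gather*}
|Z|_\omega^2\le C\Lambda_\phi\omega,\qquad|\bar\partial Z|^2_\omega\le C(\Lambda_\phi\omega)|\bar\partial Z|^2_\phi,\\
|\log b|^2\le C(1+\Lambda_\phi\omega),\qquad|d\log b|_\omega\le C|d\log b|_\phi .
\end{gather*}
So by \eqref{bounds}, the norms $\|Z\|_2$, $\|\log b\|_2$ and $\|d\log b\|_2$ are bounded. For $0<r\le1/2$, the Cauchy--Schwarz inequality now gives
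\begin{align*}
\|b^r\bar\partial Z\|_1&\le C\big\|\,b\,|\bar\partial Z|^2_\phi\big\|_1^{1/2}\,\big\|b^{2r-1}\Lambda_\phi\omega\big\|_1^{1/2}\le C\eps^r,\\
\|\bar\partial(b^r)\otimes Z\|_1&\le Cr\,\|d\log b\|_2\|Z\|_2\le Cr,\\
\|(1-b^r)Z\|_1&\le Cr\,\|\log b\|_2\|Z\|_2\le Cr,
\end{align*}
with $C$ independent of $r$.

Let $\Pi$ be the $L^2(\omega)$-orthogonal projection onto holomorphic vector fields. It has a smooth kernel, so it is bounded on $L^1(X)$. By Hodge theory $1-\Pi=\bar\partial^*\mathbf G\bar\partial$, where $\mathbf G$ is the Green operator. The kernel of $\bar\partial^*\mathbf G$ is $O(\mathrm{dist}^{1-2n})$, so this operator is also bounded on $L^1(X)$. Therefore
\[
\|Z-\Pi Z\|_1\le C\|(1-b^r)Z\|_1+C\|\bar\partial(b^rZ)\|_1\le C(r+\eps^r).
\]
Letting $\eps\to0$ and then $r\to0$ shows that $\|Z-\Pi Z\|_1\to0$.

The field $\Pi Z_t$ is $\T$-invariant. If $\beta$ is a holomorphic $1$-form, then $\beta(\Pi Z_t)$ is constant on $X$. Moreover $\int\beta(Z_t)\,\omega_{\phi_t}^{[n]}=0$, since $Z_t$ is a gradient and $\beta$ is coclosed for every K\"ahler metric. Hence $|\beta(\Pi Z_t)|\le C\|Z_t-\Pi Z_t\|_{L^1(X)}$. In the finite-dimensional space of $\T$-invariant holomorphic fields, $\mathfrak g$ is cut out by these linear forms. So the orthogonal projection $W_t$ of $\Pi Z_t$ onto $\mathfrak g$ satisfies $\|Z-W\|_1\to0$. Finally $\|W\|_1\le C$ because $\|Z\|_2\le C$.
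\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Let $Y_t=W_t+\overline{W}_t$, and let $\sigma_t=\sigma^\eps_t\in G$ be the flow of $-Y_t$ with $\sigma_0=\mathrm{id}$. Since $\|W\|_1\le C$, the paths $(\sigma_t)$ have bounded length for a right-invariant Riemannian metric on $G$. They therefore stay in a fixed compact subset of $G$. From $\partial_t\omega_{\phi_t}=\mathcal L_V\omega_{\phi_t}$ we get
\[
\sigma_1^*\omega_{\phi_1}-\omega_{\phi_0}=d\int_0^1\sigma_t^*\big(\iota_{V_t-Y_t}\,\omega_{\phi_t}\big)\,dt .
\]
As $\omega_{\phi_t}\le C\omega$, the $1$-form given by the integral has $L^1$ norm at most $C\|Z-W\|_1$, which tends to $0$. Along a sequence $\eps\to0$, the elements $\sigma^\eps_1$ converge to some $\sigma\in G$. Passing to the limit in the sense of currents gives $\sigma^*\omega_{\phi_1}=\omega_{\phi_0}$. For extremal metrics, apply this with $\ww$ replaced by $\ell_{\rm ext}\ww$.
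\end{proof}

\end{document}
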